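\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\mc}{\mathsf{m}}
\newcommand{\bPsi}{\overline{\Psi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2^{\vee}\rangle}
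\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\pagestyle{plain}
\title{Test weights and spherical Schubert geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Hodges--A.~Yong characterized Levi-spherical Schubert varieties by the multiplicity-freeness of infinitely many Demazure modules. We prove that one module is enough, in every Lie type and every partial flag variety $G/P$. It suffices to examine the third power of an ample line bundle, or the fourth power in types $C$ and $F$. These exponents are optimal. For $G/B$ we find all the weights that detect sphericality. In particular, the staircase conjecture, proved for $GL_n$ by J.~Min, holds for the weight $\rho$ exactly when $G$ is simply laced.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

\subsection{Main definition}
Let $G$ be a simple, simply connected complex algebraic group, with maximal torus and Borel subgroup $T\subset B$, Weyl group $W$ and root system $\Phi$. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki, and $\lambda_i:=\pair{\lambda}{\alpha_i}$. A set $I$ of nodes determines a parabolic subgroup $P_I\supseteq B$ with Levi subgroup $L_I\supseteq T$.

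For $P=P_J$, put $\Lambda_P=\sum_{j\notin J}\NN\omega_j$ and $\rho_P=\sum_{j\notin J}\omega_j$; thus $\rho_B=\rho$. A weight is \emph{ample} if it lies in $\rho_P+\Lambda_P$. A Schubert variety $X_w=\overline{BwP/P}$ and a weight $\lambda\in\Lambda_P$ give the \emph{Demazure module} $V_w(\lambda)=H^0(X_w,\cL_\lambda)^*$, a subspace of the irreducible module $V(\lambda)$. Suppose $L_I$ stabilizes $X_w$. Then $X_w$ is \emph{$L_I$-spherical} if a Borel subgroup of $L_I$ has a dense orbit on it. In that case every $V_w(\lambda)$ is a multiplicity-free $L_I$-module. We ask for which $\lambda$ the converse holds.

\begin{definition}[Test weights]\label{def:main}
$\lambda\in\Lambda_P$ is a \emph{test weight} for $G/P$ if, for all $I$ and all $L_I$-stable $X_w\subseteq G/P$,
\[V_w(\lambda)\text{ is $L_I$-multiplicity-free}\iff X_w\text{ is $L_I$-spherical}.\]
\end{definition}

In each of the next three examples $P$ is maximal, and $\dim G/P$ exceeds the dimension of a Borel subgroup of $L_I$. So $G/P$ is not $L_I$-spherical.

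\begin{example}[$A_5$]\label{exa:A5}
$2\omega_3$ is not a test weight. Take $I=\{1,3,5\}$. The multiplicities in $V(2\omega_3)$ are coefficients of $s_{(2,2,2)}$ in products of three Schur functions. After transposing shapes, they count $SL_2$-invariants in triple tensor products. Hence they are at most $1$.
\end{example}

\begin{example}[$B_3$]\label{exa:B3}
$2\omega_3$ is not a test weight. For $I=\{1,3\}$ we have $V(2\omega_3)=\Lambda^3(E\oplus E^*\oplus\CC^3)$ as a module for $\mathfrak{gl}(E)\oplus\mathfrak{so}_3$, where $\dim E=2$. Its summands of central weight $0$ are $\CC$, $\CC^3$ and $\mathfrak{sl}(E)\otimes\CC^3$. The others are $E$, $E\otimes\CC^3$, $\Lambda^2E\otimes\CC^3$ and their duals.
\end{example}

\begin{example}[$G_2$]\label{exa:G2}
$2\omega_1$ is not a test weight. For $I=\{1\}$ we have $V(\omega_1)=E\oplus\mathfrak{sl}(E)\oplus E^*$ with $\dim E=2$. The summands of $V(2\omega_1)=S^2V(\omega_1)/\CC$ have dimensions $1,3,5$ in central weight $0$, dimensions $2,4$ in each of the weights $\pm1$, and dimension $3$ in each of the weights $\pm2$.
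\end{example}

\subsection{Test weights and Schubert geometry}
The following criterion goes back to E.~Vinberg--B.~Kimelfeld \cite{VK}; see also \cite[Theorem~2.1.2]{Perrin}. For ample $\lambda$,
\begin{equation}\label{eqn:VK}
X_w\text{ is $L_I$-spherical}\iff V_w(k\lambda)\text{ is $L_I$-multiplicity-free for all }k\geq1.
\end{equation}
R.~Hodges--A.~Yong based their study of $GL_n/B$ on a criterion of this kind, phrased with key polynomials \cite[Theorem~4.13]{HY}. They conjectured that the infinitely many checks can be replaced by one, at the staircase partition \cite[Conjecture~4.19]{HY}.

The Levi-spherical Schubert varieties in $G/B$ have since been classified by Y.~Gao--R.~Hodges--A.~Yong \cite{GHY1,GHY2} and M.~Can--P.~Saha \cite{CS}, and \cite{GHY2} extends the infinite criterion to all types. Grassmannians were treated by R.~Hodges--V.~Lakshmibai \cite{HL}. The work closest to ours is J.~Min's \cite{Min}. It classifies the Levi-spherical Schubert varieties in $GL_n/P$, and it proves the staircase conjecture: every regular dominant weight is a test weight for $GL_n/B$. For $X_w=G/P$, J.~Stembridge \cite{Stembridge} listed all multiplicity-free restrictions to Levi subgroups. The three examples above, and Example~\ref{exa:C3} below, are instances of his classification.

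Our main result covers every $G$, $P$, $w$ and $I$. Set
\[N=\begin{cases}4&\text{in types $C_n$ ($n\geq3$) and $F_4$,}\\ 3&\text{otherwise.}\end{cases}\]

\begin{theorem}[Test weight theorem]\label{thm:main}
For every parabolic subgroup $P$ and every ample $\lambda$, the weight $N\lambda$ is a test weight for $G/P$.

If $G$ is not of type $A_1,\ldots,A_4$, $B_2$, $D_4$ or $D_5$, there is a maximal parabolic subgroup $P$ for which $(N-1)\rho_P$ is not a test weight.
\end{theorem}

Passing to simple factors, the exponent $4$ works for all reductive groups, and no smaller one does.

\begin{corollary}\label{cor:gap}
If $X_w$ is $L_I$-stable but not $L_I$-spherical, and $\lambda$ is ample, then some irreducible $L_I$-module occurs at least $\lfloor k/N\rfloor+1$ times in $V_w(k\lambda)$.
\end{corollary}

For $P=B$ we describe the entire set of test weights.

\begin{theorem}\label{thm:GB}
Let $G$ have rank at least two. A dominant weight $\lambda$ is a test weight for $G/B$ if and only if it is regular and, in addition:
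\begin{itemize}
\item in types $B_n$, $C_n$, $F_4$, we have $\lambda_j\geq2$ for the short node $j$ of the double bond;
\item in type $G_2$, we have $\lambda\neq\rho$.
\end{itemize}
In particular, $\rho$ is a test weight if and only if $G$ is simply laced.
\end{theorem}

\begin{remark}
No bound exists for arbitrary reductive subgroups. If $\CC^*$ acts on $\mathbb{P}^2$ with weights $0,1,k+1$, the forms of degree $k$ are multiplicity-free, although there is no dense orbit.

We do not determine all test weights for a general $P$. Nor do we claim that $N$ is optimal for the seven small groups excluded in Theorem~\ref{thm:main}.
\end{remark}

\subsection{Summary of the remaining sections}
Section~\ref{sec:2} moves the problem to a polynomial ring. It contains
\begin{itemize}
\item[(I)] Proposition~\ref{prop:formula}, a formula for the multiplicities, and the optimality of $N$.
\end{itemize}
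In Section~\ref{sec:3} we give
\begin{itemize}
\item[(II)] the proof of Theorem~\ref{thm:GB}.
\end{itemize}
Section~\ref{sec:4} filters the polynomial ring by \emph{level}, and supplies
\begin{itemize}
\item[(III)] three tools for bounding levels (Lemmas~\ref{lemma:coord}, \ref{lemma:face} and~\ref{lemma:bracket}).
\end{itemize}
Section~\ref{sec:5} uses them to show that if this ring has a multiplicity, then it has one of level at most $N$. That completes the proof of Theorem~\ref{thm:main}.

\section{Basic properties and one more example}\label{sec:2}

Throughout, $L=L_I$ stabilizes $X=X_w$.

\begin{proposition}[Monotonicity]\label{prop:mono}
The largest $L$-multiplicity in $V_w(\lambda)$ does not decrease if we add an element of $\Lambda_P$ to $\lambda$, or replace $X$ by a larger $L$-stable Schubert variety. If it is at least $2$, then the largest one in $V_w(k\lambda)$ is at least $k+1$.
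\end{proposition}
\begin{proof}
Multiplicities are dimensions of spaces of $L$-lowest weight sections, and multiplication by a nonzero lowest weight section is injective. A larger Schubert variety has a larger Demazure module. If $s,s'$ are independent sections, so are $s^k,s^{k-1}s',\ldots,s'^k$.
\end{proof}

Thus Theorem~\ref{thm:main} implies Corollary~\ref{cor:gap}.

Now let $\lambda$ be ample. (Enlarging $P$ achieves this without changing $V_w(\lambda)$.) Let $\xi$ be the $L$-dominant weight in $W_Iw\lambda$, and $v_\xi\in V(\lambda)$ an extremal vector of that weight. Define
\[b_i=\pair{\xi}{\alpha_i},\qquad K=\{i\in I:b_i=0\},\qquad M=L_K,\]
\[\Psi=\{\beta\in\Phi^+:(\xi,\beta)<0\},\qquad\fn=\bigoplus_{\beta\in\Psi}\fg_\beta.\]
Both $M$ and $B\cap L$ fix the point $[v_\xi]\in G/P$. So $P_K$ acts on the cell $\Omega=B[v_\xi]$, the map $a\mapsto\exp(a)[v_\xi]$ is an $M$-isomorphism $\fn\to\Omega$, and $X=L\cdot\overline\Omega$. Passing from $X$ to $\fn$ is an idea of D.~Panyushev \cite{Panyushev} when $X=G/P$; for $P=B$ see \cite{GHY2,GH}.

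Let $\cO=\CC[\Omega]=\bigoplus_{\gamma\in\NN\Psi}\cO_\gamma$, where $T$ acts on $\cO_\gamma$ by $-\gamma$. We say that elements of $\cO_\gamma$ have \emph{weight} $\gamma$. Let $e_{\pm i}$ be the Chevalley generators. A \emph{covariant} is a nonzero weight vector of $\cO$ killed by $e_{-j}$ for all $j\in K$.

Give $V(k\lambda)\subseteq V(\lambda)^{\otimes k}$ its contravariant form, with $(v_\xi,v_\xi)=1$. For $u\in V(k\lambda)$, define the \emph{matrix coefficient} $\mc_u\in\cO$ by
\[\mc_u(g[v_\xi])=(u,gv_\xi^{\otimes k})\qquad(g\in B\text{ unipotent}).\]
It is the section $(u,\cdot)$ of $\cL_{k\lambda}$ divided by $p^k$, where $p=(v_\xi,\cdot)$. These functions form a subspace $\cO(k)\cong H^0(\overline\Omega,\cL_{k\lambda})$, dual to $U(\mathfrak b)v_\xi^{\otimes k}$. For $\beta\in\Psi$, the matrix coefficient $x_\beta\in\cO(1)$ of $e_\beta v_\xi$ has weight $\beta$ and a nonzero linear term. Hence $\cO$ is the polynomial ring in the $x_\beta$.

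For $i\in I$ and $0\neq f\in\cO_\gamma$, put
\[\delta_i(f)=\max\{r:e_i^rf\neq0\}-\pair{\gamma}{\alpha_i}.\]
Then
\begin{equation}\label{eqn:additive}
\delta_i(ff')=\delta_i(f)+\delta_i(f')\qquad\text{and}\qquad\delta_i(f)\geq0.
\end{equation}
The equality holds because $e_i$ is a locally nilpotent derivation of a domain. The inequality is $\mathfrak{sl}_2$-theory, since the orbit map embeds $\cO$ in the $L$-module $\CC[R_u(P_I)]$, equivariantly for $B\cap L$. Also, $f$ is a covariant if and only if $\delta_j(f)=0$ for all $j\in K$.

The next statement is a Demazure module version of a formula from \cite{PRV}.

\begin{proposition}\label{prop:formula}
The map $s\mapsto(s/p^k)|_\Omega$ identifies the $L$-lowest weight vectors in $H^0(X,\cL_{k\lambda})$ of $T$-weight $-(k\xi+\gamma)$ with the covariants $f\in\cO(k)\cap\cO_\gamma$ such that $\delta_i(f)\leq kb_i$ for all $i\in I-K$. In particular, if $\cO$ is $M$-multiplicity-free, then $X$ is $L$-spherical.
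\end{proposition}
\begin{proof}
The $L$-module $H^0(X,\cL_{k\lambda})$ is induced from the $(B\cap L)$-module $H^0(\overline\Omega,\cL_{k\lambda})$; see \cite[Section~3.3]{BK}. Let $\mu=k\xi+\gamma$. Both sets are empty unless $\mu$ is $L$-dominant. In that case, the irreducible $L$-module of lowest weight $-\mu$ is generated over $B\cap L$ by one vector, subject to being killed by $e_i^{\mu_i+1}$ for $i\in I$. The equation $e_i^{\mu_i+1}f=0$ says that $\delta_i(f)\leq kb_i$. Now apply Frobenius reciprocity. The last sentence follows from \eqref{eqn:VK}.
\end{proof}

\begin{example}[$C_3$]\label{exa:C3}
$3\omega_2$ is not a test weight. Take $\lambda=\omega_2$, $X=G/P$ and $I=\{1,2\}$, so $L=GL_3$. As $\dim X=7>6$, $X$ is not $L$-spherical. Here $\xi=(0,-1,-1)$, $K=\{2\}$, $b_1=1$ and $\fn=S^2\CC^2\oplus\CC^2$. Write $x_{ab}$ and $y_a$ for the coordinates of weights $\eps_{a+1}+\eps_{b+1}$ and $\eps_1+\eps_{a+1}$. Each covariant is a polynomial in $x_{11}^{\pm1}$, $y_1$ and
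\begin{equation}\label{eqn:DH}
D=x_{11}x_{22}-x_{12}^2,\qquad H=x_{11}y_2-x_{12}y_1.
\end{equation}
The relations among their weights are generated by the equality of the weights of $H^2$ and $y_1^2D$. So if two covariants of equal weight are independent, some nonzero combination $f$ of them is divisible by $y_1^2D$. Now $\delta_1(D)\geq2$, and $\delta_1(y_1)\geq1$ because $e_1y_1$ is a nonzero multiple of $x_{11}$. By \eqref{eqn:additive}, $\delta_1(f)\geq4$. By Proposition~\ref{prop:formula}, $V(3\omega_2)$ is multiplicity-free.
\end{example}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
A flag variety of a Dynkin subdiagram is a Schubert variety for $G$, and its Demazure modules are the irreducible modules for that subdiagram. Use Example~\ref{exa:A5} for $A_n$ ($n\geq5$), $D_n$ ($n\geq6$) and $E_n$. Use Example~\ref{exa:B3} for $B_n$, Example~\ref{exa:G2} for $G_2$, and Example~\ref{exa:C3} for $C_n$ and $F_4$.
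\end{proof}

\section{The complete flag variety}\label{sec:3}

\begin{lemma}\label{lemma:ranktwo}
Suppose $\pair{\alpha_i}{\alpha_j}=-m$ with $m\in\{2,3\}$. Let $I=\{j\}$, $w=s_js_is_js_i$ and $\lambda_i>0$.
\begin{itemize}
\item[(a)] If $m=2$ and $\lambda_j=1$, then $V_w(\lambda)$ is multiplicity-free.
\item[(b)] If $m=3$, then $V_w(\lambda)$ is multiplicity-free if and only if $2\lambda_j+3\lambda_i<6$.
\end{itemize}
\end{lemma}
\begin{proof}
Here $\xi=d\lambda$ with $d=s_is_js_i$. The set $\Psi$ consists of $\beta_1=\alpha_i$, $\beta_2=\alpha_i+\alpha_j$ and $\beta_3=m\beta_2-\beta_1$. Also $b_j=\lambda_j$ if $m=2$, and $b_j=2\lambda_j+3\lambda_i$ if $m=3$. Any two-dimensional subspace of an $\cO_\gamma$ contains a nonzero multiple of $x_{\beta_2}^m$. Since $e_jx_{\beta_2}\neq0$, we have $\delta_j(x_{\beta_2})=m-1$. So by \eqref{eqn:additive}, a multiplicity forces $b_j\geq m(m-1)$. This gives (a) and half of (b).

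Let $m=3$ and $b_j\geq6$. All nonzero elements of $\cO_{3\beta_2}$ have $\delta_j\leq6$, so it is enough to find two independent ones in $\cO(1)$. As $\pair{\xi}{\beta_2}\leq-3$, the matrix coefficient of $e_{\beta_2}^3v_\xi$ is nonzero on the root subgroup of $\beta_2$. For the second, note that $\lambda'=\lambda-\omega_i$ is dominant and nonzero. The product of the matrix coefficients of $e_{\beta_1}v_{d\lambda'}\in V(\lambda')$ and $e_{\beta_3}v_{d\omega_i}\in V(\omega_i)$ is nonzero, lies in $\cO(1)$, and vanishes on that root subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GB}]
($\Rightarrow$) Suppose $\lambda_j=0$, and let $i$ be adjacent to $j$. The threefold $X_{s_js_is_j}$ is not $T$-spherical, since $T$ acts on it through a torus of rank two. But $V_{s_js_is_j}(\lambda)=V_{s_js_i}(\lambda)$ is spanned by the vectors $e_{-j}^ae_{-i}^bv_\lambda$, whose weights are distinct. So test weights are regular. In Lemma~\ref{lemma:ranktwo}, $X_w\subseteq G/B$ has dimension four, while a Borel subgroup of $L$ acts through a group of dimension three. This gives the other conditions.

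($\Leftarrow$) Suppose $X_w$ is not $L$-spherical. Let $d$ be the shortest element of $W_Iw$, with reduced expression $s_{i_1}\cdots s_{i_\ell}$, and put $u_t=s_{i_1}\cdots s_{i_t}$. Some letter repeats, since otherwise $\Psi$ is linearly independent and Proposition~\ref{prop:formula} applies. Let $a<b$ be consecutive occurrences of a letter $i$. The weight
\[\tau=\omega_i+s_i\omega_i=-\sum_{j\neq i}\pair{\alpha_i}{\alpha_j}\,\omega_j\]
is dominant and fixed by $s_i$. Apply $u_{a-1}$ and $u_{b-1}$ to it and subtract. Since $u_{b-1}\omega_i=u_a\omega_i$, we get
\[u_{a-1}\omega_i+u_b\tau=u_b\omega_i+u_a\tau.\]
(This identity underlies the exchange relations of \cite{BFZ}.) Each $u_t$ is shortest in $W_Iu_t$, so all four weights are $L$-dominant. Write $p_\eta$ for the extremal coordinate $(v_\eta,\cdot)$. Then
\[p_{u_{a-1}\omega_i}\,p_{u_b\tau}\qquad\text{and}\qquad p_{u_b\omega_i}\,p_{u_a\tau}\]
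are $L$-lowest weight sections of $\cL_{\omega_i+\tau}$ with the same weight, both nonzero on $X_w$. The second vanishes on $X_{u_{b-1}}$. The first does not, as $u_b\tau=u_{b-1}\tau$. Hence $V_w(\omega_i+\tau)$ has a multiplicity.

By hypothesis $\lambda-\omega_i-\tau$ is dominant, except possibly when $i$ is the long node of $G_2$. By Proposition~\ref{prop:mono}, only $d=s_2s_1s_2$ in type $G_2$ remains. If $I=\{1\}$, use Lemma~\ref{lemma:ranktwo}(b). If $I=\emptyset$, the weight $\lambda-\alpha_1-\alpha_2$ has multiplicity two.
\end{proof}

\section{Polynomials and their levels}\label{sec:4}

\subsection{The level filtration}
Put $\cF^0_k=\cO(k)$. For $i\in I-K$, let $\cF^i_k$ be the largest $M$-submodule of $\cO$ whose weight vectors all satisfy $\delta_i\leq kb_i$. Let $\cF_k$ be the intersection of all these spaces.

\begin{definition}
Elements and subspaces of $\cF^i_k$ have \emph{$i$-level} at most $k$. Those of $\cF_k$ have \emph{level} at most $k$.
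\end{definition}

All these levels are subadditive under products. The Serre relations give $\delta_i(e_jf)\leq\delta_i(f)$ for $j\in K$ and $i\in I-K$. So a covariant $f$ has $i$-level at most $k$ as soon as $\delta_i(f)\leq kb_i$. Let $\mathfrak q$ be the sum of the $\fg_{-\alpha}$ over $\alpha\in\Phi_I^+-\Phi_K^+$. By Proposition~\ref{prop:formula}, $\cF_k$ is the isomorphic image of the $\mathfrak q$-invariants of $H^0(X,\cL_{k\lambda})$. Thus
\begin{equation}\label{eqn:translate}
V_w(k\lambda)\text{ is $L$-multiplicity-free}\iff\cF_k\text{ is $M$-multiplicity-free}.
\end{equation}

\subsection{Coordinates}
Let $\gamma\mapsto\bar\gamma$ be orthogonal projection onto $\mathfrak z=\{\alpha_j:j\in K\}^\perp$. The nonzero projections of roots are the \emph{restricted roots}. We also view a restricted root $\phi$ as the set of roots projecting to it, and put $\fg_\phi=\bigoplus_{\beta\in\phi}\fg_\beta$. We use three facts from B.~Kostant's \cite{Kostant}:
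\begin{itemize}
\item each $\fg_\phi$ is an irreducible $M$-module;
\item $[\fg_\phi,\fg_\psi]=\fg_{\phi+\psi}$ whenever $\phi+\psi$ is a restricted root;
\item if $(\phi,\psi)<0$, then $\phi+\psi$ is zero or a restricted root.
\end{itemize}

The set $\Psi$ is a union of restricted roots; let $\bPsi$ be the set of these. For $\phi\in\bPsi$, the $x_\beta$ with $\beta\in\phi$ span an $M$-module $\fx_\phi\cong\fg_\phi^*$. Call $\phi$ \emph{indecomposable} if it is not a sum of two or more elements of $\bPsi$. In that case $\fx_\phi=\bigoplus_{\bar\gamma=\phi}\cO_\gamma$.

For $i\in I-K$, call $\phi$ \emph{$i$-heavy} if $\pair{\xi+\beta}{\alpha_i}<0$ for some $\beta\in\phi$. Outside type $G_2$ this means that $b_i=1$ and $\pair{\beta}{\alpha_i}=-2$. Then $\beta$ is long, $\alpha_i$ is short, and $\beta+\alpha_i\in\Psi$. We say \emph{heavy} for ``$i$-heavy for some $i$''.

\begin{lemma}\label{lemma:coord}
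Let $\phi\in\bPsi$ and $i\in I-K$.
\begin{itemize}
\item[(a)] If $\beta+(r+1)\alpha_i\notin\Psi$ for all $\beta\in\phi$, then $\fx_\phi$ has $i$-level at most $r+1$.
\item[(b)] Suppose $G\neq G_2$ and $\phi$ is indecomposable. Then $\fx_\phi$ has $i$-level at most $2$, and at most $1$ unless $\phi$ is $i$-heavy.
\end{itemize}
\end{lemma}
\begin{proof}
If $u\in V(k\lambda)$ has weight $\mu$ and $e_i^{r+1}u=0$, then $e_{-i}^{\mu_i+r+1}u=0$. Since $e_i\mc_u=-\mc_{e_{-i}u}$, we obtain
\begin{equation}\label{eqn:coeff}
e_i^{r+1}u=0\text{ and }\mc_u\neq0\quad\Longrightarrow\quad\delta_i(\mc_u)\leq kb_i+r.
\end{equation}
Taking $u=e_\beta v_\xi$ gives (a).

For (b), suppose $\mu=k\xi+\beta$ has $\mu_i\geq0$; we show $\delta_i(x_\beta)\leq kb_i$. Let $u=e_\beta v_\xi^{\otimes k}$. We work in the real forms, where the contravariant forms are positive definite. If $\beta+\alpha_i\notin\Psi$ then $e_iu=0$. Otherwise, let $\beta-a\alpha_i,\ldots,\beta+a'\alpha_i$ be the root string, so that $a+a'\leq2$. Then
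\[\frac{\|e_iu\|^2}{\|u\|^2}=\frac{\|[e_i,e_\beta]\|^2}{\|e_\beta\|^2}\cdot\frac{(\xi,\beta+\alpha_i)}{(\xi,\beta)}<a'(a+1)\leq2.\]
On the orthogonal complement of $\ker e_i$ in weight $\mu$, the eigenvalues of $e_{-i}e_i$ are at least $\mu_i+2$. So the projection $u_0$ of $u$ to $\ker e_i$ is nonzero. As $(u_0,u)\neq0$, the function $\mc_{u_0}$ is a nonzero element of $\cO_\beta=\CC x_\beta$. Apply \eqref{eqn:coeff} with $r=0$.
\end{proof}

Our second tool is in the spirit of the reduction rules of \cite{BJK}.

\begin{lemma}\label{lemma:face}
Let $i\in I$ and $0\neq f\in\cO(1)\cap\cO_\gamma$, with $\pair{\xi+\gamma}{\alpha_i}\geq0$. If $\delta_i(f)>b_i$, then both $\gamma-\alpha_i$ and $\gamma+\alpha_i$ lie in $\NN\Psi$.
\end{lemma}
\begin{proof}
Put $\mu=\xi+\gamma$, so $e_i^{\mu_i+1}f\neq0$. Then $e_if\neq0$, whence $\gamma-\alpha_i\in\NN\Psi$. Also $\mu-(\mu_i+1)\alpha_i$ is a weight of $U(\mathfrak b)v_\xi$. The operator $e_i^{\mu_i+2}$ is injective on that weight space. So $\mu+\alpha_i$ is a weight of $U(\mathfrak b)v_\xi$ too, and lies in $\xi+\NN\Psi$.
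\end{proof}

\subsection{A bracket}
The third tool is an $M$-equivariant variant of the standard Poisson structure on $G/P$, for which see \cite{GY}. Normalize root vectors by $\kappa(e_\alpha,e_{-\alpha})=1$, where $\kappa$ is the Killing form.

\begin{lemma}\label{lemma:bracket}
Let $\phi\neq\psi$ be indecomposable, with $\fx_\phi\subseteq\cF_k$ and $\fx_\psi\subseteq\cF_l$. Suppose $\cF_{k+l}$ is multiplicity-free. Then for $\beta\in\phi$ and $\beta'\in\psi$, the function
\begin{equation}\label{eqn:bracket}
g[v_\xi]\longmapsto\sum_{\alpha\in\Phi^+-\Phi_K^+}\kappa(\Ad_ge_{-\beta},e_\alpha)\,\kappa(\Ad_ge_{-\beta'},e_{-\alpha})\qquad(g\in\exp\fn)
\end{equation}
lies in $\fx_\phi\fx_\psi$.
\end{lemma}
\begin{proof}
The $M$-invariant tensor $\sum_{\alpha\in\Phi^+-\Phi_K^+}e_\alpha\otimes e_{-\alpha}$ induces a tensor field on $G/P$. Along $\Omega$, its first leg is tangent to $\Omega$. The Casimir tensor induces the zero field, and differs from our tensor by an element of $\fg\otimes\mathrm{Lie}(P_K)$. So the second leg is tangent as well. We obtain an $M$-equivariant operation $\{f,f'\}=\sum(e_\alpha f)(e_{-\alpha}f')$ on $\cO$, which may be computed with any local extensions of $f,f'$ to $G/P$.

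Since $\phi$ is indecomposable, $x_\beta$ is an additive character of $\exp\fn$. Its left-invariant differential is a nonzero multiple of $\kappa(e_{-\beta},\cdot)$, and this form kills the isotropy algebra of $[v_\xi]$. Therefore \eqref{eqn:bracket} is a nonzero multiple of $\{x_\beta,x_{\beta'}\}$.

Let $f\in\fx_\phi$ and $f'\in\fx_\psi$. Write $f=s/p^k$ and $f'=s'/p^l$ with $\mathfrak q$-invariant sections $s,s'$. By complete reducibility we may take these on $G/P$. In $\sum(e_\alpha s)(e_{-\alpha}s')$ the terms with $\alpha\in\Phi_I$ vanish. The remaining operator commutes with $L$, so the sum is $\mathfrak q$-invariant. As $e_\alpha p=0$ on $\Omega$, dividing by $p^{k+l}$ gives
\[\{f,f'\}+l\,f'\,Z(f)\in\cF_{k+l},\qquad\text{where }Z=\sum(e_{-\alpha}p/p)\,e_\alpha.\]
The operator $Z$ commutes with $M$, so it preserves $\fx_\phi$. Hence $\{\fx_\phi,\fx_\psi\}\subseteq\cF_{k+l}$. This module is a quotient of $\fx_\phi\otimes\fx_\psi\cong\fx_\phi\fx_\psi\subseteq\cF_{k+l}$. By multiplicity-freeness it lies in $\fx_\phi\fx_\psi$.
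\end{proof}

\section{Proof of the test weight theorem}\label{sec:5}

Assume that $V_w(N\lambda)$ is multiplicity-free. By \eqref{eqn:translate}, so is $\cF_N$. By Proposition~\ref{prop:formula}, it suffices to show that $\cO$ is multiplicity-free. Type $G_2$ is postponed to Section~\ref{sec:G2}, and $C_2$ is regarded as $B_2$. Note that
\begin{equation}\label{eqn:heavyB}
\text{in type $B_n$, if $\phi$ is $i$-heavy then $i=n$, $b_n=1$, $\phi=\bar\eps_a-\bar\eps_n$ and $\bar\eps_a\in\bPsi$.}
\end{equation}

\subsection{The indecomposables}

\begin{claim}\label{claim:commute}
Each element of $\bPsi$ is a multiple of an indecomposable. The sum of two non-proportional elements of $\bPsi$ is never a restricted root.
\end{claim}
\begin{proof}
Suppose $\chi\in\bPsi$ is a sum $\sum\chi_j$ of two or more elements of $\bPsi$. Some $(\chi,\chi_j)$ is positive. Then $\chi-\chi_j\in\bPsi$ and $\fg_\chi=[\fg_{\chi_j},\fg_{\chi-\chi_j}]$. So the $\fg_\phi$ with $\phi$ indecomposable generate $\fn$, and it is enough to show that distinct ones commute.

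If $\fg_\phi$ and $\fg_\psi$ do not, then $\fx_\phi\fx_\psi$ contains a second copy of $\fx_{\phi+\psi}$. By Lemma~\ref{lemma:coord}, $\fx_{\phi+\psi}$ has level at most $3$. Also $\fx_\phi\fx_\psi$ has level at most $4$, and at most $3$ unless both $\phi$ and $\psi$ are heavy. In simply laced types nothing is heavy. In type $B_n$, by \eqref{eqn:heavyB}, two heavy elements do not sum to a restricted root. So $\cF_N$ has a multiplicity, a contradiction.
\end{proof}

By \eqref{eqn:heavyB} and Claim~\ref{claim:commute}, at most one element of $\bPsi$ is heavy in type $B_n$. Therefore, in every type, Lemma~\ref{lemma:bracket} applies to any two distinct indecomposables.

\begin{claim}\label{claim:independent}
The indecomposables are linearly independent.
\end{claim}
\begin{proof}
We use the wall-crossing moves of R.~Howlett \cite{Howlett}. Let $c$ be a chamber of the arrangement of restricted root hyperplanes in $\mathfrak z$. The roots positive on $c$, together with $\Phi_K^+$, form a positive system whose base contains $\{\alpha_j:j\in K\}$. Let $\Delta(c)$ consist of the projections of the other members of this base.

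Crossing the wall of $\phi\in\Delta(c)$ changes the base by an element of the Weyl group of the Levi subalgebra $\mathrm{Lie}(M)+\sum_k\fg_{k\phi}$. So it replaces $\phi$ by $-\phi$, and each other $\chi\in\Delta(c)$ by $\chi+a\phi$ for some $a\geq0$. Moreover $\fg_{\chi+a\phi}=(\ad\fg_\phi)^a\fg_\chi$, because $\bigoplus_k\fg_{\chi+k\phi}$ is irreducible over that subalgebra.

Let $c_0$ be the chamber with $\Delta(c_0)=\{\bar\alpha_i:i\notin K\}$. Give $\bar\alpha_i$ the label $i$, and let labels persist under the replacements. A generic segment from $c_0$ to $\xi$ passes through chambers $c_0,c_1,\ldots,c_r$. It crosses the walls of elements $\phi_t\in\Delta(c_{t-1})$, which by Claim~\ref{claim:commute} are exactly the indecomposables. If their labels $i_t$ are distinct, then $\phi_t\in\bar\alpha_{i_t}+\sum_{u<t}\NN\phi_u$, and we are done.

Otherwise let $s<t$ be consecutive occurrences of a label. Let $\fn'$ be generated by the $\fg_{\phi_u}$ with $s<u<t$, and let $\Gamma=\sum_{s<u<t}\NN\phi_u$. Following the label gives $\fg_{\phi_t}\subseteq U(\fn')\cdot\fg_{-\phi_s}$. So there are $\beta\in\phi_s$, $\beta'\in\phi_t$ and $g\in\exp\fn'$ with $\kappa(\Ad_ge_{-\beta'},e_{-\beta})\neq0$.

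Evaluate \eqref{eqn:bracket} at $g$. A nonzero term has $\bar\alpha\in(\phi_s-\Gamma)\cap(-\phi_t+\Gamma)$. The second condition makes $\bar\alpha$ negative on $c_{t-1}$, so $\bar\alpha\in\bPsi$. Since $\phi_s$ is indecomposable, the first condition forces $\bar\alpha=\phi_s$, and then $\alpha=\beta$. Thus \eqref{eqn:bracket} is nonzero at $g$. But $\fx_{\phi_s}$ vanishes at $g$. This contradicts Lemma~\ref{lemma:bracket}.
\end{proof}

\begin{claim}\label{claim:unique}
Let $i\in I-K$.
\begin{itemize}
\item[(a)] There is at most one expression $\bar\alpha_i=\chi-\sigma$ with $\chi\in\bPsi$ and $\sigma$ a sum of indecomposables not proportional to $\chi$. If there is one, then $e_i$ kills $\fx_\psi$ for each $\psi\in\bPsi$ not proportional to $\chi$.
\item[(b)] Every $\fx_\psi$ has $i$-level at most $2$.
\item[(c)] At most one indecomposable $\phi$ is $i$-heavy, and then $2\phi\notin\bPsi$.
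\end{itemize}
\end{claim}
\begin{proof}
Part (a) follows from Claim~\ref{claim:independent}, which also shows that $\psi-\bar\alpha_i\notin\NN\bPsi$. By the same claim, no plane contains three pairwise non-proportional elements of $\bPsi$. Since $b_i>0$, $\bar\alpha_i$ is proportional to no element of $\bPsi$. So $\psi,\psi+\bar\alpha_i,\psi+2\bar\alpha_i$ are not all in $\bPsi$, and Lemma~\ref{lemma:coord}(a) gives (b).

If $\phi$ is $i$-heavy, then $\phi+\bar\alpha_i\in\bPsi$, so $\phi$ is unique by (a). Also $\phi-\bar\alpha_i$ is not a restricted root, since it would be positive and hence in $\bPsi$. Thus $(\beta,\alpha_i)\leq0$ for all $\beta\in\phi$, strictly for some $\beta$. Averaging gives $(\phi,\bar\alpha_i)<0$. If $2\phi\in\bPsi$, then $2\phi+\bar\alpha_i\in\bPsi$, which is impossible.
\end{proof}

Let $\phi$ be indecomposable. The roots projecting to $\mathbb Z\phi$ form a root system, with base consisting of $\{\alpha_j:j\in K\}$ and the lowest root in $\phi$. The \emph{diagram of $\phi$} is the connected component of this lowest root, with its node marked. We write $(B_m,k)$ for $B_m$ with node $k$ marked, and so on.

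\begin{claim}\label{claim:diagram}
The diagram of an indecomposable $\phi$ is cominuscule, or $(B_m,m)$, or $(C_m,1)$.
\end{claim}
\begin{proof}
For every other diagram we find $a\in\fg_\phi$ such that $(\ad a)^3:\fg_{-\phi}\to\fg_{2\phi}$ is nonzero. The diagrams $(B_3,2)$, $(D_4,2)$, $(E_6,2)$, $(E_7,1)$, $(E_8,8)$, $(F_4,1)$ define contact gradings. There $(\ad a)^4:\fg_{-2\phi}\to\fg_{2\phi}$ is the Freudenthal quartic, which is nonzero. For $(C_m,k)$ with $1<k<m$, and for $(F_4,3)$ and $(F_4,4)$, the set $\phi$ contains short roots $\beta,\beta'$ forming the base of an $A_2$. Take $a=e_\beta+e_{\beta'}$. Each remaining case contains $(B_3,2)$ or $(D_4,2)$ as a graded subsystem, or $(E_6,2)$ or $(E_7,1)$ as a subdiagram.

Hence $\fx_\phi^3$ and $\fx_\phi\fx_{2\phi}$ have a common constituent. Both have level at most $3$, by Claim~\ref{claim:unique}(b),(c) and Lemma~\ref{lemma:coord}(b). This is a contradiction.
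\end{proof}

\subsection{Links}
Distinct indecomposables $\phi,\psi$ are \emph{linked} if some simple ideal of $\mathrm{Lie}(M)$ acts nontrivially on both $\fg_\phi$ and $\fg_\psi$.

To exclude a configuration we will usually exhibit covariants $f,f'$ of equal weight and level at most $N$. That they are not proportional will be visible from their factors. Bases are ordered so that leading minors are covariants. The \emph{columns} of $E\otimes E'$ are vectors in $E$. We write $[y,z]_{ab}=y_az_b-y_bz_a$ and $[y,z]=[y,z]_{12}$, and $[y,y',z]$ for the leading $3\times3$ minor. Upper indices denote coordinates on $E^*$. For $i\notin K$, $e_i$ commutes with each $e_{-j}$, $j\in K$. So it sends covariants to covariants or to zero.

\begin{claim}\label{claim:special}
If $\phi$ is linked to $\psi$, then the diagram of $\phi$ is simply laced.
\end{claim}
\begin{proof}
Suppose not. The roots in the span of $\phi\cup\psi$ form an irreducible system $\Phi'$ of type $B$, $C$ or $F_4$, in which $\Phi_K\cap\Phi'$ has corank two.

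In types $B$ and $C$, the latter subsystem divides the coordinates into two general linear blocks, with spaces $E$ and $E'$, and a possibly empty orthogonal or symplectic block. Let $\bar\eps,\bar\eps'$ be the projections of the coordinates in the first two blocks. We may assume $\phi$ is a positive multiple of $\bar\eps$. If $\psi$ were a multiple of $\bar\eps'$, the link would pass through the third block, and $\phi+\psi$ would be a restricted root. So Claim~\ref{claim:commute} gives $\psi=\bar\eps+\bar\eps'$, after a choice of sign for $\bar\eps'$. The link forces $\dim E\geq2$. By Claim~\ref{claim:diagram} the third block is empty. Let $y$ be the first column of $\fg_\psi=E\otimes E'$.

\smallskip
\noindent\emph{Case 1:} ($\Phi'$ has type $B$) Here $\fg_\phi=E$ and $\fg_{2\phi}=\Lambda^2E$, with coordinates $x_a$ and $z_{ab}$. The roots in $\phi$ are short, so $\phi$ is not heavy. Take
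\[f=z_{12}\,y_1,\qquad f'=x_1[x,y].\]
These have $i$-level at most $4$, and at most $3$ unless $\psi$ is $i$-heavy. It remains to treat $G=B_n$ and $i=n$, with $\psi$ heavy. Then $\bar\alpha_n=\phi-\psi$. By Lemma~\ref{lemma:coord}(a), $z_{12}$ has $n$-level at most $1$. Also $e_n[x,y]=0$, since by the Cauchy formula $\fx_\psi^2$ has no covariant of weight $\eps_a+\eps_{a+1}-2\eps_n$. So $\delta_n([x,y])=2$, and both $n$-levels are at most $3$.

\smallskip
\noindent\emph{Case 2:} ($\Phi'$ has type $C$) Here $N=4$ and $\fg_\phi=S^2E$. The roots in $\psi$ are short, so $\psi$ is not heavy. In the notation of \eqref{eqn:DH}, take $f=H^2$ and $f'=y_1^2D$. These have $i$-level at most $4$ unless $\phi$ is $i$-heavy. Suppose it is, so $\bar\alpha_i=\chi-\phi$. By Claim~\ref{claim:unique}(a), $e_iD=0$, and $e_iH=0$ if $\chi\neq\psi$. If $\chi=\psi$, then $\alpha_i$ has $GL(E)$-weight $(-1,0,\ldots,0)$, being $M$-antidominant. So $e_iH\in\fx_\phi^2$ has $GL(E)$-weight $(3,1)$. The covariants in $\fx_\phi^2$ have weights $(4)$ and $(2,2)$, so again $e_iH=0$. The weights of $D$ and $H$ are each a sum of two short positive roots. Hence $\delta_i(D),\delta_i(H)\leq2$, and $f,f'$ have $i$-level at most $4$.

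\smallskip
\noindent\emph{Case 3:} ($\Phi'=F_4$) The diagram of $\phi$ is $B_3$ or $C_3$, and by Claim~\ref{claim:diagram} an end node is marked. So $K$ is $\{1,2\}$, $\{2,3\}$ or $\{3,4\}$. Each of these embeds in the diagram of $F_4$ in only one way, given the root lengths. In the proof of Claim~\ref{claim:independent}, $\phi$ and $\psi$ give the two walls of $c_1$. So their diagrams are the components of $j$ in $K\cup\{j\}$, for the two nodes $j\notin K$. Unless $K=\{2,3\}$, one of them is $A_1$, and there is no link. So, up to exchanging $\phi$ and $\psi$, we have $\mathfrak{sp}_4$-modules $\fg_\phi=\CC^4$, $\fg_{2\phi}=\CC$ and $\fg_\psi=\CC^5$, where $\phi$ consists of short roots. Both $\fx_{2\phi}\fx_\psi$ and $\fx_\phi^2\fx_\psi\cong\mathfrak{so}_5\otimes\CC^5$ contain $\CC^5$, and both have level at most $4$.
\end{proof}

Suppose $G$ is $B_n$ or $C_n$, and $\phi,\psi$ are linked. By Claim~\ref{claim:special}, $\phi=\pm\bar\eps_a\pm\bar\eps_b$ and $\psi=\pm\bar\eps_a\pm\bar\eps_c$, where $b$ and $c$ lie outside the block of $a$. They also lie in different blocks. Otherwise $\phi+\psi$ would be proportional to a third element of $\bPsi$, against Claim~\ref{claim:independent}. By Claim~\ref{claim:commute}, the two signs of $\bar\eps_a$ agree. Therefore
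\begin{equation}\label{eqn:typeA}
\text{in $B_n$ and $C_n$, the roots in the span of a linked pair form a system of type $A$.}
\end{equation}

Moreover,
\begin{equation}\label{eqn:light}
\text{outside type $F_4$, a linked indecomposable is not heavy.}
\end{equation}
In type $C_n$ its roots are short. In type $B_n$, suppose $\phi=\bar\eps_a-\bar\eps_n$ is heavy and linked to $\psi$. The block of $a$ has size one, or else $\phi$ is linked to $\bar\eps_a$, against Claim~\ref{claim:special}. So $\psi=\pm\bar\eps_c-\bar\eps_n$, and the sign is $+$ since $\psi$ is positive. Then $\psi$ is a second heavy element, which is impossible.

\begin{claim}\label{claim:star}
No simple ideal $\mathfrak k$ of $\mathrm{Lie}(M)$ acts nontrivially on $\fg_\phi$, $\fg_\psi$ and $\fg_\chi$ for three distinct indecomposables $\phi,\psi,\chi$.
\end{claim}
\begin{proof}
Otherwise $\fx_\phi\fx_\psi\fx_\chi\cong\fx_\phi\otimes\fx_\psi\otimes\fx_\chi$ has level at most $N$, by \eqref{eqn:light} and Claim~\ref{claim:unique}(c). Let the Casimir tensor of $\mathfrak k$ act on factors $1,2$ and on factors $1,3$. The commutator of these two $M$-endomorphisms is the action of the Cartan $3$-form in $\mathfrak k^{\otimes3}$, which is nonzero. So the module is not multiplicity-free.
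\end{proof}

\subsection{Minors}\label{sec:minors}
In this subsection $G\neq F_4$. Let $\phi$ be a linked indecomposable, and let $\psi$ be equal or linked to $\phi$. Scale the inner product so that the roots in $\phi\cup\psi$ have squared length $2$. By \eqref{eqn:typeA}, all roots in their span have this length. Two distinct roots in $\phi\cup\psi$ have inner product $0$ or $1$, since their sum is not a root.

Let $\cQ_{\phi\psi}$ be the complement of the Cartan component in $\fx_\phi\fx_\psi$. We think of its elements as $2\times2$ minors. Each of its covariants has weight $\beta+\beta'$ with $\beta\in\phi$ and $\beta'\in\psi$ orthogonal, because all other weights occur only in the Cartan component.

Call the pair $\{\phi,\psi\}$ \emph{$i$-bad} if $\pair{\xi+\beta+\beta'}{\alpha_i}<0$ for some orthogonal $\beta\in\phi$, $\beta'\in\psi$. Here $i\in I-K$. By \eqref{eqn:typeA} and \eqref{eqn:light}, this cannot happen for $i=n$ in $B_n$ or $C_n$. So $\alpha_i$ has the same length as $\beta$, we have $b_i=1$, and $(\beta,\alpha_i)=(\beta',\alpha_i)=-1$. Then $\alpha_i+\beta+\beta'\in\Psi$, and
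\begin{equation}\label{eqn:bad}
\bar\alpha_i=\chi-\phi-\psi\quad\text{for some }\chi\in\bPsi.
\end{equation}
By Claim~\ref{claim:unique}(a), \emph{at most one pair is $i$-bad}.

\begin{claim}\label{claim:minors}
$\cQ_{\phi\psi}\subseteq\cO(1)$, and $\cQ_{\phi\psi}$ has $i$-level at most $1$ unless $\{\phi,\psi\}$ is $i$-bad.
\end{claim}
\begin{proof}
Let $f\in\cQ_{\phi\psi}$ be a covariant of weight $\gamma$, so $(\gamma,\gamma)=4$. Each $\alpha\in\phi\cup\psi$ has $(\alpha,\gamma)\leq2$. Let $\Psi_\gamma$ consist of those attaining equality. This set is stable under $\alpha\mapsto\gamma-\alpha$. It follows that $\Psi_\gamma=\{\eta_0\pm\eta_j:1\leq j<m\}$ for some orthonormal $\eta_0,\ldots,\eta_{m-1}$ with $\gamma=2\eta_0$. These roots and their negatives generate a subalgebra $\mathfrak s\cong\mathfrak{so}_{2m}$, whose root system is $\Phi\cap\mathbb Z\Psi_\gamma$.

Since $(\xi,\eta_0\pm\eta_j)\leq-1$, the weights $-\eta_0$ and $\xi+\eta_0$ lie in a common closed Weyl chamber of $\mathfrak s$. So the irreducible module $U(\mathfrak s)v_\xi$ is the Cartan component of the tensor product of the $\mathfrak s$-modules with these extremal weights, and $v_\xi=v_{-\eta_0}\otimes v_{\xi+\eta_0}$. Let $u$ be the projection of $v_{\eta_0}\otimes v_{\xi+\eta_0}$ to this component. On $\bigoplus_{\alpha\in\Psi_\gamma}\fg_\alpha$, the function $\mc_u$ is a nonzero multiple of the nonzero quadratic form $a\mapsto(v_{\eta_0},\exp(a)v_{-\eta_0})$. Thus $0\neq\mc_u\in\cO(1)\cap\cO_\gamma$.

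Let $i\in I$ satisfy $\pair{\xi+\gamma}{\alpha_i}\geq0$, and suppose $\delta_i(\mc_u)>b_i$. By Lemma~\ref{lemma:face}, $\gamma\pm\alpha_i\in\NN\Psi$. By Claim~\ref{claim:independent}, any expression of $2\gamma$ as a sum of elements of $\Psi$ has four terms, all from $\phi\cup\psi$. Pairing with $\gamma$ shows that all lie in $\Psi_\gamma$. So $\alpha_i$ is a root of $\mathfrak s$. It is not in $\pm\Psi_\gamma$, hence it is orthogonal to $\eta_0$. But then $e_iu=0$, contradicting \eqref{eqn:coeff}.

Thus $\delta_i(\mc_u)\leq b_i$ for all such $i$. They include every $i\in K$, so $\mc_u$ is a covariant. Finally $\cO_\gamma\subseteq\fx_\phi\fx_\psi\subseteq\cF_2$, and $\cF_2$ is multiplicity-free. So $\mc_u$ is proportional to $f$.
\end{proof}

As only one pair can be $i$-bad, we obtain the following rule.
\begin{itemize}
\item[($\star$)] A quartic form in the coordinates of linked indecomposables has level at most $3$ if, for two different pairs $\{\phi,\psi\}$, it lies in the ideal generated by $\cQ_{\phi\psi}$.
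\end{itemize}

\begin{claim}\label{claim:pairs}
If $\phi$ and $\psi$ are linked, then exactly one simple ideal acts nontrivially on both $\fg_\phi$ and $\fg_\psi$. With $E^\circ$ denoting $E$ or $E^*$, the module $\fg_\phi\oplus\fg_\psi$ is one of:
\begin{itemize}
\item[(P1)] $(E\otimes E')\oplus(E^\circ\otimes E'')$, where $\dim E=2$ or $\dim E''=1$;
\item[(P2)] $\Lambda^2E\oplus E^\circ$;
\item[(P3)] the sum of two non-isomorphic $8$-dimensional irreducible $\mathfrak{so}_8$-modules.
\end{itemize}
\end{claim}
\begin{proof}
Both diagrams are simply laced and cominuscule. So each module is some $E\otimes E'$, some $\Lambda^2E$ with $\dim E\geq4$, a vector module of $\mathfrak{so}_{2m}$, a half-spin module of $\mathfrak{so}_{10}$, or a $27$-dimensional module of $E_6$. The inner product $(\beta,\beta')$ for $\beta\in\phi$, $\beta'\in\psi$ is a constant plus independent contributions from the shared ideals. Each contribution varies by at least $1$, while the total varies by at most $1$. So one ideal is shared. Two exterior squares, two vector modules, two half-spin modules of $\mathfrak{so}_{10}$, or two $27$-dimensional modules would give a variation of $2$. Besides (P1)--(P3), this leaves four cases.

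\smallskip
\noindent\emph{Case 1:} ($\CC^{10}\oplus\CC^{16}$ for $\mathfrak{so}_{10}$) Let $x$ be the vector, $y$ the spinor, and $q:\CC^{16}\to\CC^{10}$ the equivariant quadratic map. Take
\[f=(x,x)\,q(y)_1,\qquad f'=x_1\,(x,q(y)).\]
The function $(x,q(y))$ is a multiple of the pairing of $y$ with the Clifford product $x\cdot y$, whose coordinates lie in $\cQ_{\phi\psi}$. So ($\star$) applies to both.

\smallskip
\noindent\emph{Case 2:} ($\Lambda^2E\oplus(E^\circ\otimes E')$ with $\dim E\geq4$, $\dim E'\geq2$) Let $x\in\Lambda^2E$, and let $y,y'$ be the first two columns of the other summand. Take
\begin{align*}
f&=x_{12}\,(x\wedge y\wedge y')_{1234},&f'&=(x\wedge x)_{1234}\,[y,y']&&\text{if }E^\circ=E,\\
f&=x_{12}\,x(y,y'),&f'&=[xy,xy']&&\text{if }E^\circ=E^*.
\end{align*}
All four are alternating in $y,y'$, so lie in the ideal of $\cQ_{\psi\psi}$. Each also lies in the ideal generated by the coordinates of $x\wedge y$, $x\wedge x$ or $xy$. Again ($\star$) applies.

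\smallskip
In the last two cases the module is $(E\otimes E')\oplus(E^\circ\otimes E'')$, with $m=\dim E\geq3$ and $\dim E',\dim E''\geq2$. Let $y,y'$ and $z,z'$ be the first two columns of $\fg_\phi$ and $\fg_\psi$.

\smallskip
\noindent\emph{Case 3:} ($E^\circ=E$) Take
\[f=y_1\,[y,y',z]\,[z,z'],\qquad f'=z_1\,[z,z',y]\,[y,y'].\]
The identity $y_1[y,y',z]=[y,y']_{12}[y,z]_{13}-[y,y']_{13}[y,z]_{12}$ puts both in $\cQ_{\phi\phi}\cQ_{\phi\psi}\cQ_{\psi\psi}$. By Claim~\ref{claim:minors}, we need only bound $\delta_i$ when one of these three pairs is $i$-bad. Let $\chi$ be given by \eqref{eqn:bad} for that pair.

The roots in $\phi\cup\psi$ have the inner products of vectors $\eta_c-\eta'_a$, where $c$ runs over the columns and $1\leq a\leq m$. So they generate a root lattice of type $A$. A root of this lattice that pairs to $-1$ with two orthogonal members of $\phi\cup\psi$ is the negative of a member. Hence $\alpha_i$ is not in the lattice, and $\chi\neq\phi,\psi$. Therefore $e_i$ kills $f$ and $f'$.

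As $\alpha_i$ pairs with the type $A$ roots in $\{0,\pm1\}$, we can write $-(\eta_c-\eta'_a,\alpha_i)=t_c-t'_a$ with $t_c,t'_a\in\{0,1\}$. Then
\[\delta_i(f)=\delta_i(f')=(2t_y+t_{y'}+2t_z+t_{z'})-(3t'_1+2t'_2+t'_3).\]
Let $r$ of the four numbers $t_c$ equal $1$, and let $r'$ of the three numbers $t'_a$ equal $0$. If $r\geq3$ and $r'\geq2$, then two pairs are $i$-bad. If $r\geq2$ and $r'=3$, then for some $c,c'$ the set $\chi$ contains $\alpha_i+\eta_c+\eta_{c'}-\eta'_a-\eta'_{a'}$ for all $a<a'\leq3$. So $\mathfrak{sl}(E)$ acts nontrivially on $\fg_\chi$, against Claim~\ref{claim:star}. Thus $r\leq1$, or $r'\leq1$, or $r=r'=2$. In each event $\delta_i\leq3$.

\smallskip
\noindent\emph{Case 4:} ($E^\circ=E^*$) A root in $\phi$ and a root in $\psi$ have inner product $1$ exactly when their $E$-indices differ. Choose orthogonal $\beta,\beta'\in\phi$ with indices $1,2$, and $\beta''\in\psi$ with index $3$. Then $\beta+\beta'-\beta''$ is a root. So $2\phi-\psi$, and likewise $2\psi-\phi$, is a restricted root. By \eqref{eqn:typeA}, $G$ is simply laced. Neither restricted root is in $\bPsi$, and at least one is positive, say $2\psi-\phi$. Then $(\xi,2\psi-\phi)\geq0$, so $(\xi,\beta)\leq-2$ for all $\beta\in\phi$.

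It follows that $x_\beta^2$, which spans $\cO_{2\beta}$, lies in $\cO(1)$. There is only one way to write $4\beta$ as a sum of elements of $\Psi$. So for $i\in I-K$, Lemma~\ref{lemma:face} gives $\delta_i(x_\beta^2)\leq b_i$, unless $b_i=1$ and $(\beta,\alpha_i)=-1$. Take
\[f=\langle y,z\rangle\sum_a[y,y']_{1a}[z,z']^{ma},\qquad
f'=\bigl(y_1\langle y',z\rangle-y'_1\langle y,z\rangle\bigr)\sum_ay_a[z,z']^{ma}.\]
Both lie in $\fx_\phi^2\cQ_{\phi\psi}\cQ_{\psi\psi}\subseteq\cO(3)$. Both have $i$-level at most $3$, except possibly when $b_i=1$ and one of two things happens.

The first is that $(\beta,\alpha_i)=-1$ for some $\beta\in\phi$. Then $\bar\alpha_i=\chi-\phi$ with $\chi\in\bPsi$, so no pair is $i$-bad. As $f\in\cQ_{\phi\phi}\cQ_{\phi\psi}\cQ_{\psi\psi}$, we get $\delta_i(f)\leq3$. Also $\chi\neq\psi$, or else $2\phi-\psi=\phi-\bar\alpha_i$ would lie in $\bPsi$. So $e_i$ kills $f$ and $f'$, and $\delta_i(f')=\delta_i(f)$.

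The second is that $(\beta,\alpha_i)\geq0$ for all $\beta\in\phi$, while $\{\psi,\psi\}$ is $i$-bad. Then $\bar\alpha_i=\chi-2\psi$, and $\chi\neq\phi$ since $\phi-2\psi$ is negative. Again $e_i$ kills $f$ and $f'$. They have degree three in $\fx_\psi$, so $\delta_i\leq3$.
\end{proof}

\begin{claim}\label{claim:chain}
No indecomposable is linked to two others.
\end{claim}
\begin{proof}
Suppose $\phi$ is linked to $\psi$ and $\psi'$. By Claims~\ref{claim:star} and~\ref{claim:pairs}, $\fg_\phi=E\otimes E'$, and the links are of kind (P1), through $\mathfrak{sl}(E)$ and $\mathfrak{sl}(E')$ respectively. Let $x_a=(x_{ab})_b\in E'$ be the rows of $\fg_\phi$. Let $y$ and $z$ be the first columns of $\fg_\psi$ and $\fg_{\psi'}$. Define $t\in E'$ by $t=y_1x_2-y_2x_1$ if $y\in E$, and by $t=\sum_ay^ax_a$ if $y\in E^*$. For $u\in E'$, let $u*z$ be $[u,z]$ or $\langle u,z\rangle$, according as $z\in E'$ or $z\in E'^*$. Take
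\[f=t_1\,(x_1*z),\qquad f'=x_{11}\,(t*z).\]
Both lie in the ideal of the $t_b\in\cQ_{\phi\psi}$, and in the ideal of the $x_a*z\in\cQ_{\phi\psi'}$. Apply ($\star$).
\end{proof}

\subsection{Conclusion}\label{sec:G2}
Partition the indecomposables into classes connected by links. Each class has one or two elements, and those with two are listed in Claim~\ref{claim:pairs}. This holds for $F_4$ as well: there a linked module is $\CC^2$ by Claim~\ref{claim:special}, and Claim~\ref{claim:star} applies.

The ring $\cO$ is a tensor product over the classes, and different classes involve different simple ideals. By Claim~\ref{claim:independent}, the center of $M$ records the degree in each indecomposable separately. So it suffices to treat one class. The cominuscule modules, and (P1)--(P3) with independent scalars on the two summands, have multiplicity-free coordinate rings \cite{Kac,BR,Leahy}. For $(B_m,m)$ the module is $E\oplus\Lambda^2E$. By Littlewood's identity, its symmetric algebra contains each irreducible polynomial $GL(E)$-module once. For $(C_m,1)$ it is $\CC^{2m-2}\oplus\CC$, and the symmetric powers of $\CC^{2m-2}$ are irreducible and pairwise non-isomorphic. Hence $\cO$ is multiplicity-free.

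Finally let $G=G_2$. Suppose $K\neq\emptyset$ and $\Psi\neq\emptyset$. Then $I=K$ is a single node, every $\fx_\psi$ has level at most $1$, and $\bPsi$ consists of all the positive restricted roots $\phi,2\phi,\ldots$. If $K=\{2\}$ then $\fx_\phi\fx_{2\phi}\cong\fx_{3\phi}$. If $K=\{1\}$ then $\fx_\phi\fx_{2\phi}\cong S^3\CC^2$ recurs in $\fx_\phi^3$. Both contradict our hypothesis.

So let $K=\emptyset$. Then $\Psi$ is an initial or final segment of
\[(\beta_1,\ldots,\beta_6)=(\alpha_1,\ 3\alpha_1+\alpha_2,\ 2\alpha_1+\alpha_2,\ 3\alpha_1+2\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_2).\]
If $\#\Psi\leq2$, then $\cO$ is multiplicity-free. Otherwise we find a multiplicity in $\cF_3$, bounding levels by Lemma~\ref{lemma:coord}(a).
\begin{itemize}
\item If $\Psi$ is initial, then $I\subseteq\{2\}$. Use $x_{\beta_2}$ and $x_{\beta_1}x_{\beta_3}$.
\item If $\Psi$ is final and $I=\emptyset$, use $x_{\beta_5}^3$ and $x_{\beta_4}x_{\beta_6}$.
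\item If $\Psi$ is final, $I=\{1\}$ and $\lambda_2=0$, then $\#\Psi=4$. Use $x_{\beta_4}$ and $x_{\beta_3}x_{\beta_5}$.
\item If $\Psi$ is final, $I=\{1\}$ and $\lambda_2>0$, then $X\supseteq X_{s_1s_2s_1s_2}$. Apply Lemma~\ref{lemma:ranktwo}(b) to $3\lambda$, and then Proposition~\ref{prop:mono}.
\end{itemize}
This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
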